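# Well-ordered energy levels and one-dimensional rigidity for positive solutions of nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackermann and Dancer proved that, for periodic $V$ and analytic $f$, the energies of positive solutions of $-\Delta u+Vu=f(u)$ do not accumulate below twice the ground state energy. We remove the energy restriction in every dimension: the set of energies is well ordered, of order type at most $\omega^\omega$. For power nonlinearities on the line we also replace their local path connectedness theorem by a rigidity theorem: for every nonconstant periodic or almost periodic potential, all positive solutions are isolated. In the periodic case the order type is then exactly $\omega^\omega$.

## 1. Introduction

Consider
$$Tu:=-\Delta u+Vu=f(u),\qquad u\in H^1(\mathbb R^N)\cap L^\infty(\mathbb R^N).\tag{1.1}$$
Put $\langle u,w\rangle=\int(\nabla u\cdot\nabla w+Vuw)$, $F(s)=\int_0^sf$ and $J(u)=\frac12\langle u,u\rangle-\int F(u)$. Let $K_+$ be the set of positive solutions and $G$ the Green function of $T$. We use the hypotheses of [AD].

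**(V)** $V$ is Hölder continuous and $\mathbb Z^N$-periodic, and $\mu_0=\inf V>0$.

**(F)** $f\in C^1(\mathbb R)$ is odd and analytic on $(0,\infty)$. There are $p,\tilde q\in(1,2^*-1)$ such that $|f(s)|\le C(1+|s|^{\tilde q})$, and $|f^{(k)}(s)|\le C_M\,k!\,s^{p-k}$ for all $k\ge0$ and $0<s\le M$.

**(B)** $c_0:=\inf J(K_+)>0$, and there is $c^*\in(0,\infty]$ such that $\{u\in K_+:J(u)\le c\}$ is bounded in $H^1$ for each $c<c^*$.

Under the Ambrosetti–Rabinowitz condition, for example for $f(s)=|s|^{p-1}s$, (B) holds with $c^*=\infty$.

### Previous results

Ackermann and Dancer [AD] proved the following.

- $K_+$ is locally path connected and $J$ is locally constant on it (Theorem 3.2).
- $J(K_+)$ has no accumulation point below twice the ground state energy (Theorem 4.1).
- A compact isolated set of ground states exists if $f$ satisfies a further superlinearity condition, $V$ is $C^{1,1}$ and even, and $\int u^2\partial_i^2V\le0$ for the even ground states (Corollary 4.2, based on [A]).

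Isolation is the basic hypothesis of multibump theory. Coti Zelati and Rabinowitz [CR] assume that, up to translations, there are only finitely many solutions with energy near the ground state level. Weaker hypotheses were introduced in [AW]. For periodic Duffing equations, Montecchiari, Nolasco and Terracini [MNT] assume only that the stable and unstable manifolds do not coincide. Such hypotheses have been verified under Melnikov conditions [BB], for slowly oscillating or generic coefficients [ACM], and under symmetry and sign conditions [A].

I know of no earlier result that covers every nonconstant periodic coefficient, even for $N=1$, and of no extension of [AD, Theorem 4.1] to higher energies.

### New results

Let $\Sigma=J(K_+)\cap(0,c^*)$. Put $\Sigma^{(0)}=\Sigma$, and let $\Sigma^{(k+1)}$ be the set of accumulation points of $\Sigma^{(k)}$.

**Theorem A.** Let $N\ge1$ and assume (V), (F), (B).

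(a) $\Sigma$ is well ordered. Thus for every $c<c^*$ there is $\eta>0$ such that no positive solution has energy in $(c,c+\eta)$.

(b) $\Sigma^{(k)}\cap(0,c^*)\subset[(k+1)c_0,\infty)$ for all $k$, and the order type of $\Sigma$ is at most $\omega^\omega$.

The case $k=1$ of (b) gives [AD, Theorem 4.1(b)].

Next let $p>1$ and consider
$$-u''+Vu=a|u|^{p-1}u,\qquad u\in H^1(\mathbb R).\tag{1.2}$$
Here we assume only that $V,a\in L^\infty(\mathbb R)$, $\operatorname{ess\,inf}a>0$ and $\inf\operatorname{spec}T>0$. Set
$$g(x)=2G(x,x),\qquad \beta=a\,g^{(p+3)/2}.$$
"Isolated" means isolated in $H^1$ among all solutions.

**Theorem B.**

(a) If $\beta$ is not constant, every positive solution of (1.2) of Morse index one is isolated.

(b) If no weak-$*$ limit of translates of $\beta$ is constant, every positive solution is isolated.

(c) If $V$ and $a$ are $1$-periodic, $\beta$ is not constant and $p$ is an odd integer, then every solution, of any sign, is isolated.

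When $a\equiv1$, one may replace $\beta$ by $V$ in these hypotheses.

Part (b) covers every nonconstant periodic or almost periodic $V$ when $a\equiv1$. It also covers every such $a$ in the Duffing case $V\equiv1$. The exclusion of constant $\beta$ is necessary: in that case the positive solutions form a curve, by (4.1) below.

**Theorem C.** Let $N=1$ and $f(s)=|s|^{p-1}s$ with $p>1$. Let $V$ be any nonconstant potential satisfying (V).

(a) For each $c<2c_0$ there are only finitely many solutions with $J\le c$, up to integer translations.

(b) $\min\Sigma^{(k)}=(k+1)c_0$ for every $k\ge0$, and $\Sigma$ has order type exactly $\omega^\omega$.

So Theorem A is sharp. In the setting of Theorem C, the finiteness hypothesis of [CR] always holds, and the isolated set of [AD, Corollary 4.2] can be taken to be a single point, with no symmetry or sign condition. I make no claim about isolation when $N\ge2$.

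Theorem A combines a Łojasiewicz–Simon inequality [S, C] with the attraction between positive bumps, familiar from [BL]. For inequalities of this type near bubbling configurations in another problem, see [JXZ]. For Theorem B we continue a curve of solutions to complex parameters and show that the phase of the complex solutions stays monotone. This determines them explicitly. Complex continuation was used by Ushiki [U] to exclude saddle connections of entire maps. Here complex solutions blow up, and the proof exploits the blow-up.

## 2. A weighted Łojasiewicz inequality

In Sections 2 and 3 assume (V) and (F), and put $q=\min\{p,2\}$. Let $\varphi=\min\{1,G(\cdot,0)\}$, which decays exponentially. Let $Y$ be the Banach space with norm
$$\|w\|_Y=\sup|w|/\varphi+\|w\|_{C^1_b}+\|w\|_{H^1}.$$
Let $\Gamma(w)=w-T^{-1}f(w)$, the gradient of $J$. We use three facts from [AD].

**(Y1)** If $\alpha>1$ and $|h_n|\le C\varphi^\alpha$, then $T^{-1}h_n$ is bounded in $Y$. If also $h_n\to0$ locally uniformly, then $T^{-1}h_n\to0$ in $Y$.

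Indeed, [AD, Lemma 3.1(a)] gives $T^{-1}\varphi^\alpha\le C\varphi$. Positivity of $T^{-1}$ and $W^{2,s}$ estimates give the first assertion for measurable $h_n$. Lowering $\alpha$ gives the second.

**(Y2)** Every $v\in K_+$ lies in $Y$ and satisfies $v\ge c\varphi$. Every $H^1$ solution of $T\xi=f'(v)\xi$ lies in $Y$ [AD, Theorem 2.3, Corollary 2.4].

**(Y3)** $\Gamma:Y\to Y$ is $C^1$, $I-\Gamma$ is completely continuous, and $\Gamma$ is analytic near $K_+$ [AD, Lemma 3.1 and the proof of Theorem 3.2].

We also need the standard inequality
$$\varphi(x-y)\,\varphi(x-z)\le C\varphi(y-z)\qquad(x\in\mathbb R^N,\ y,z\in\mathbb Z^N).\tag{2.1}$$
If $x$ is within distance $2$ of $y$ or $z$, this follows from Harnack's inequality. Otherwise Harnack's inequality gives $G(\cdot,z)\ge c\,G(x,z)G(\cdot,x)$ on $\partial B_1(x)$. The maximum principle extends this to the exterior of the ball, and we evaluate at $y$.

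**Lemma 2.1.** Let $v\in K_+$. There are $\kappa,C>0$ such that, for all $w$ close to $v$ in $Y$ with $e:=Tw-f(w)\in L^2$,
$$|J(w)-J(v)|\le C\int e^2+C\Big(\int|e|\varphi\Big)^{1+\kappa}.$$

*Proof.* The operator $\Gamma'(w)=I-T^{-1}f'(w)$ is a compact perturbation of the identity on both $Y$ and $H^1$. It is self-adjoint for $\langle\cdot,\cdot\rangle$, and it depends continuously on $w\in Y$ in both operator norms.

Let $\mathcal N=\ker\Gamma'(v)\subset Y$ and let $P$ be the orthogonal projection onto $\mathcal N$. Then $\Gamma'(v)+P$ is invertible on both spaces. So
$$\Theta(w)=\Gamma(w)+P(w-v)$$
is an analytic diffeomorphism near $v$ in $Y$. For small $\xi\in\mathcal N$ put $W(\xi)=\Theta^{-1}(\xi)$. The function $J\circ W$ is analytic, since its gradient is. Łojasiewicz's gradient inequality on the finite-dimensional space $\mathcal N$ gives
$$|J(W(\xi))-J(v)|\le C\|\Gamma(W(\xi))\|_{H^1}^{1+\kappa}.\tag{2.2}$$

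Take $\xi=P(w-v)$ and $W=W(\xi)$. Then $\Gamma(W)=P(w-W)$ and
$$A(w-W)=\Gamma(w)=T^{-1}e,\qquad A=\int_0^1\Theta'(W+s(w-W))\,ds.$$
The operator $A$ is self-adjoint, and $A^{-1}$ is uniformly bounded on $H^1$ and on $Y$. Hence $\|w-W\|_{H^1}\le C\|e\|_2$, and Taylor's formula at $w$ gives $|J(w)-J(W)|\le C\|e\|_2^2$. For a unit vector $\eta\in\mathcal N$,
$$|\langle\Gamma(W),\eta\rangle|=|\langle w-W,\eta\rangle|=\Big|\int e\,A^{-1}\eta\Big|\le C\int|e|\varphi .$$
Since $\Gamma(W)\in\mathcal N$, (2.2) completes the proof. ∎

## 3. Proof of Theorem A

**Proposition 3.1.** Let $(u_n)\subset K_+$ be bounded in $H^1$. Along a subsequence there are $k\ge1$, $v_1,\dots,v_k\in K_+$ and $y_n^i\in\mathbb Z^N$, with $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, such that $u_n-\sum_iv_i(\cdot-y^i_n)\to0$ in $H^1$. Moreover there are $c,C>0$ such that, for large $n$,
$$c\sum_{i<j}G(y_n^i,y_n^j)\le\sum_iJ(v_i)-J(u_n)\le C\sum_{i<j}G(y_n^i,y_n^j).$$

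*Proof.* We pass to subsequences freely and usually omit the index $n$.

*Step 1: a pointwise bound.* By subcritical elliptic estimates, $(u_n)$ is bounded in $C^1_b$. Fix $s\in(1/q,1)$, and $\delta>0$ such that $|f(z)|\le(1-s)\mu_0z$ on $[0,\delta]$. Testing the equation with $u$ shows that $\{u\ge\delta\}$ is nonempty. By the $L^2$ and gradient bounds, this set is covered by a bounded number of unit balls.

So there are $k$, $R$ and mutually diverging points $y^i\in\mathbb Z^N$ such that the balls $B_R(y^i)$ cover $\{u\ge\delta\}$ and each of them meets it. We may assume that $u(\cdot+y^i)\to v_i\in K_+$ locally uniformly.

Write $\varphi_i=\varphi(\cdot-y^i)$ and $Z=\sum_iG(\cdot,y^i)^s$. Outside the balls,
$$TZ\ge(1-s)\mu_0Z,\qquad Tu\le(1-s)\mu_0u.$$
The maximum principle gives $u\le C\sum\varphi_i^s$. Since $u=T^{-1}f(u)$ and $sq>1$, (Y1) improves this to $u\le C\sum\varphi_i$.

*Step 2: an exact decomposition.* Partition $\mathbb R^N$ into measurable sets $\Omega_i$ on which $\varphi_i=\max_j\varphi_j$. Each $\Omega_i-y^i$ eventually contains any given ball. Put
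$$h_i=\mathbf 1_{\Omega_i}f(u),\qquad w_i=T^{-1}h_i .$$
Then $u=\sum w_i$ and $|h_i|\le C\varphi_i^q$. By (Y1), $w_i(\cdot+y^i)\to v_i$ in $Y$. This gives the asserted $H^1$ convergence and, by (Y2), $c\varphi_i\le w_i\le C\varphi_i$.

If $k=1$, Lemma 2.1 with $e=0$ gives $J(u)=J(v_1)$. So let $k\ge2$, and put
$$\varepsilon_{ij}=G(y^i,y^j),\qquad\varepsilon=\sum_{i<j}\varepsilon_{ij},\qquad\Pi=\sum_{i<j}\varphi_i\varphi_j .$$
By (2.1), $\Pi\le C\varepsilon$. The integral of each fixed positive power of $\Pi$ stays bounded, so
$$\int\Pi^\gamma=o(\varepsilon)\quad\text{for every }\gamma>1.\tag{3.1}$$

*Step 3: the energy of each piece.* Let $e_i=h_i-f(w_i)$. On $\Omega_i$ we have $|e_i|\le C\varphi_i^{q-1}\sum_{j\ne i}\varphi_j$, and elsewhere $|e_i|\le C\varphi_i^q$. By the definition of the partition and since $q\le2$, it follows that
$$|e_i|\le C\Pi^{q/2},\qquad |e_i|\varphi_i\le C\varphi_i^{q-1}\Pi$$
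everywhere. Hence $\int e_i^2=o(\varepsilon)$ and $\int|e_i|\varphi_i\le C\varepsilon$. Lemma 2.1 gives $J(w_i)=J(v_i)+o(\varepsilon)$.

*Step 4: the interaction.* On $\Omega_i$,
$$F(u)-\sum_jF(w_j)=f(u)\sum_{j\ne i}w_j+O\Big(\varphi_i^{q-1}\sum_{j\ne i}\varphi_j^2\Big),$$
and the error is $O(\Pi^{(q+1)/2})$. Since $\int h_iw_j=\langle w_i,w_j\rangle$, the main terms integrate to $2\sum_{i<j}\langle w_i,w_j\rangle$. With (3.1) and Step 3, this gives
$$J(u)=\sum_iJ(v_i)-\sum_{i<j}\langle w_i,w_j\rangle+o(\varepsilon).$$

*Step 5: the sign of the interaction.* It remains to show that $\langle w_i,w_j\rangle/\varepsilon_{ij}$ has a finite positive limit along a subsequence. Translate so that $y^i=0$.

The positive functions $\Psi_n=w_j/\varepsilon_{ij}$ satisfy $\Psi_n\le C/\varphi$ and $\Psi_n(0)\ge c$. They solve $T\Psi_n=0$ on any given ball for large $n$. So $\Psi_n\to\Psi>0$ locally uniformly, with $T\Psi=0$. By dominated convergence,
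$$\langle w_i,w_j\rangle/\varepsilon_{ij}=\int h_i\Psi_n\longrightarrow\int f(v_i)\Psi<\infty .$$

This limit is positive even if $f$ changes sign. Let $z=T^{-1}\mathbf 1_{B_1}$, so that $v_i\ge cz$ by (Y1) and (Y2). Since $|\nabla\Psi|\le C\Psi$, the function $\Psi^M=\min\{\Psi,Mz\}$ lies in $H^1$. It is a supersolution for $T$, so
$$\int f(v_i)\Psi^M=\langle v_i,\Psi^M\rangle\ge c\langle z,\Psi^M\rangle=c\int_{B_1}\Psi^M .$$
Let $M\to\infty$. ∎

*Proof of Theorem A.* (a) By Proposition 3.1, every sequence in $\Sigma$ with limit $c<c^*$ has a subsequence whose terms are at most $c$. So $\Sigma$ contains no strictly decreasing sequence.

(b) Let $S_k$ be the set of numbers below $c^*$ that are sums of at least $k$ elements of $\Sigma$. Suppose that distinct elements of $S_k$ converge to $c<c^*$. Since $c_0>0$, we may assume that the number of summands is fixed. Apply Proposition 3.1 to each summand. If each had only one profile, the sums would eventually be constant. Hence $c\in S_{k+1}$. By induction,
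$$\Sigma^{(k)}\cap(0,c^*)\subset S_{k+1}\subset[(k+1)c_0,\infty).$$

The supremum of a bounded set of reals of order type $\omega^k$ lies in its $k$-th derived set. If the type of $\Sigma$ exceeded $\omega^\omega$, some $c\in\Sigma$ would therefore satisfy $c\ge(k+1)c_0$ for all $k$, which is impossible. ∎

## 4. Dimension one: normal form and local structure

### The Liouville transformation

Let $\psi_\pm$ be positive solutions of $T\psi=0$, square integrable near $\mp\infty$, with $\psi_+'\psi_--\psi_+\psi_-'=2$. Then $g=\psi_+\psi_-$. Since $G(x,x)=\sup\{w(x)^2:\langle w,w\rangle=1\}$, the function $g$ lies between two positive constants. The Riccati equation gives $|\psi_\pm'/\psi_\pm|\le\|V\|_\infty^{1/2}$, so $g$ is Lipschitz.

Put $t=\frac12\log(\psi_+/\psi_-)$, so that $dt=dx/g$, and write $u=\sqrt g\,v(t)$. Then $Tu=g^{-3/2}(-v''+v)$, and (1.2) becomes
$$-v''+v=b(t)|v|^mv,\qquad m=p-1,\quad b(t(x))=\beta(x).\tag{4.1}$$
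The transformation is an isomorphism of $H^1$ and preserves Morse indices.

If translates of $b$ converge weak-$*$ to a constant, so do the corresponding translates of $\beta$. This is because the changes of variables turn a fixed test function into a precompact family in $L^1$.

Taking $v=1$ gives $V=g^{-2}+(\sqrt g)''/\sqrt g$. Suppose $a\equiv1$. If $\beta$ is constant, then so is $V$. If translates of $\beta$ converge weak-$*$ to a constant, then those of $g$ converge locally uniformly to a constant, and so those of $V$ converge weak-$*$ to a constant.

It therefore suffices to prove Theorem B for (4.1). From now on all coefficients lie in a fixed class $\mathcal B=\{b: b_0\le b\le b_1\}$ with $b_0>0$, and constants are uniform over $\mathcal B$.

### Complex solutions

We study complex solutions of the equation for $\Phi=\log v$:
$$\Phi''+\Phi'^2=1-be^{m\Phi}.\tag{4.2}$$
Write $v=e^\Phi=re^{i\theta}$ with $\theta=\operatorname{Im}\Phi$, and put $L=-r^2\theta'=-\operatorname{Im}(\bar vv')$. Then
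$$r''=r+r\theta'^2-br^p\cos m\theta,\qquad L'=br^{p+1}\sin m\theta.\tag{4.3}$$
By ODE uniqueness, if $\theta'=\sin m\theta=0$ at one point, then $\theta$ is constant. Fix $\delta>0$ with $b_1\delta^m\le\frac12$.

**Lemma 4.1.** (i) If $r\le\delta$ on $[t_0,\infty)$, then $r(s)\le r(t)e^{-(s-t)/2}$ for $s\ge t\ge t_0$. The limit $\tau=\lim_{t\to\infty}(\Phi+t)$ exists, and
$$|\Phi+t-\tau|+|\Phi'+1|\le Cr^m\quad\text{on }[t_0,\infty).$$

(ii) For each $\tau\in\mathbb C$ there is exactly one solution $\Phi^+_\tau$ near $+\infty$ with $\Phi^+_\tau+t\to\tau$. It is holomorphic in $\tau$. It is defined at least for $t\ge\operatorname{Re}\tau+C$, and there
$$|\Phi^+_\tau+t-\tau|+|(\Phi^+_\tau)'+1|\le Ce^{m(\operatorname{Re}\tau-t)}.$$
If $e^{m\tau}$ is real, its phase $\theta$ is constant.

*Proof.* (i) We have $r''\ge r/4$, and comparison gives the decay. Also
$$(v'+v)(t)=\int_t^\infty e^{t-s}\,b\,e^{p\Phi}\,ds,$$
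so $|\Phi'+1|\le b_1r^m$. Now integrate.

(ii) The function $y=e^{\Phi+t-\tau}$ must solve
$$y(t)=1-\tfrac12\int_t^\infty(1-e^{2(t-s)})\,b(s)\,e^{m(\tau-s)}y(s)^p\,ds .$$
For $t\ge\operatorname{Re}\tau+C$, the right side is a contraction on $\{\|y-1\|_\infty\le\frac12\}$ and is holomorphic in $\tau$. It preserves real functions when $e^{m\tau}$ is real. ∎

The same statements hold at $-\infty$. Let $\Phi_\sigma$ denote the maximal solution with $\Phi_\sigma-t\to\sigma$ as $t\to-\infty$.

A *connection* is a solution of (4.2) on $\mathbb R$ with $r(\pm\infty)=0$. It has *data* $(\sigma,\tau)$, and either coordinate determines it. Let $\mathcal C\subset\mathbb C^2$ be the set of all data. Its real points correspond to the positive $H^1$ solutions of (4.1).

**Lemma 4.2.** A point $(\sigma_0,\tau_0)\in\mathcal C$ is either isolated in $\mathcal C$ or *regular*, meaning that near it $\mathcal C$ is the graph of a holomorphic function $\tau(\sigma)$. At a regular point $\tau'\ne0$, and $\sigma\mapsto\Phi_\sigma-\Phi_{\sigma_0}$ is holomorphic into $C^1_b(\mathbb R)$. The data of a nonisolated positive solution form a regular point.

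*Proof.* For large $R$, Cauchy's estimate gives $\partial_\tau\Phi^+_\tau(R)\neq0$ at $\tau_0$. Solve $\Phi^+_{\tau(\sigma)}(R)=\Phi_\sigma(R)$ for $\tau(\sigma)$. Locally, $\mathcal C$ is the part of this graph on which the holomorphic function
$$\sigma\mapsto\Phi_\sigma'(R)-(\Phi^+_{\tau(\sigma)})'(R)$$
vanishes. This gives the alternative. In the regular case $\tau(\sigma)$ is injective, so $\tau'\ne0$. Lemma 4.1(ii) gives holomorphy into $C^1_b$.

Suppose that solutions $v_n\ne v$ converge in $H^1$ to $v>0$. For some $R$ and all large $n$, we have $v_n>0$ on $[-R,R]$ and $|v_n|\le\delta$ outside. By the maximum principle $v_n>0$ everywhere. By Lemma 4.1(i) the data converge. ∎

At a real regular point put $\chi=\partial_\sigma\Phi_\sigma$. Then $\chi(-\infty)=1$ and $\chi(+\infty)=\tau'\neq0$. The function $\xi=v\chi\in H^1$ solves
$$-\xi''+\xi=pbv^m\xi.\tag{4.4}$$
So the zeros of $\chi$ are simple. By Sturm's theorem, their number is the Morse index of $v$.

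## 5. Rigidity

Theorem B(a) follows from Lemma 4.2 and the next proposition.

**Proposition 5.1.** If $\mathcal C$ has a real regular point $(\sigma_0,\tau_0)$ at which $\chi$ has exactly one zero, then $b$ is constant.

Call a solution *monotone* if $\theta$ is nonincreasing and $|\theta|\le\pi/m$. We shall take limits of uniformly bounded monotone solutions of
$$v_n''=(\lambda_n-b_nr_n^me^{im\theta_n})v_n,\qquad b_n\in\mathcal B,\quad\lambda_n\to\lambda\in\{0,1\},$$
on intervals exhausting $\mathbb R$. Along a subsequence, $v_n\to v$ in $C^1_{\rm loc}$, $\theta_n\to\theta$ pointwise by Helly's theorem, and $b_n\rightharpoonup\tilde b$ weak-$*$. Then $v=re^{i\theta}$ solves the limit equation. If $v\not\equiv0$, its zeros are simple, and we have:

**(O)** The phase $\theta$ cannot equal $-\pi/m$ a.e. on $\mathbb R$, nor a.e. on a half-line $(t_1,\infty)$ with $v(t_1)=0$.

Indeed, on that set $r''=\lambda r+\tilde br^p$. So $r$ would be bounded and convex, which forces $r\equiv0$ there.

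**Lemma 5.2.** For $\ell,\epsilon>0$ there is $M$ with the following property. If $\Phi$ is monotone on $[t_0-\ell,t_0+\ell]$ and $\theta(t_0-\ell)-\theta(t_0+\ell)\le2\pi/m-\epsilon$, then $r(t_0)\le M$.

*Proof.* We use the rescaling method (see [PQS]). Suppose $t_0=0$ and $r_n(0)\to\infty$. Let $t_n$ maximize $(\ell-|t|)r_n(t)^{m/2}$, and put $M_n=r_n(t_n)$ and $d_n=\ell-|t_n|$. Then $d_nM_n^{m/2}\to\infty$, and $r_n\le2^{2/m}M_n$ for $|t-t_n|\le d_n/2$.

So $M_n^{-1}v_n(t_n+M_n^{-m/2}t)$ has a nonzero bounded limit $v$, with $\lambda=0$ and $\theta(-\infty)-\theta(+\infty)<2\pi/m$. Replacing $v(t)$ by $\overline{v(-t)}$ if necessary, we have $\alpha:=\theta(-\infty)<\pi/m$. By (O), $\alpha>-\pi/m$.

Put $y=\operatorname{Re}(e^{-i(1+m/2)\alpha}v)$. Then
$$y=r\cos\big(\theta-\alpha-\tfrac{m\alpha}2\big),\qquad y''=-\tilde br^p\cos\big(p\theta-\alpha-\tfrac{m\alpha}2\big).$$
Both cosines tend to $\cos(m\alpha/2)>0$ as $t\to-\infty$. Thus on a left half-line $y\ge0$, $y\not\equiv0$ and $y''\le-cy^p$.

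A nonnegative concave function on a left half-line is nonincreasing. So $y''\le-c'<0$ near $-\infty$, contradicting $y\ge0$. ∎

Let $S=\{0<\operatorname{Im}\sigma<\pi/m\}$. Let $\mathcal G$ be the set of $\sigma\in S$ for which $\Phi_\sigma$ is a monotone connection.

**Lemma 5.3.** Let $\sigma_n\in\mathcal G$ and $\sigma_n\to\sigma$, with $\operatorname{Im}\sigma<\pi/m$. Then $\Phi_\sigma$ is defined on all of $\mathbb R$. If also $\operatorname{Im}\sigma>0$, then $\sigma\in\mathcal G$, and along a subsequence the data of $\Phi_{\sigma_n}$ converge to those of $\Phi_\sigma$.

*Proof.* Lemma 5.2 gives $r_n\le M$ on $\mathbb R$. Hence
$$L_n\ge0,\qquad\int_{\mathbb R}L_n\le2\pi M^2/m .$$
These bounds and the formula for $L'$ in (4.3) pass to limits, including limits of translates. Let $v=re^{i\theta}$ be a limit of the $v_n$. It equals $e^{\Phi_\sigma}$ near $-\infty$.

Suppose $v(t_1)=0$, so that $L(t_1)=0$. There are two cases.

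- Suppose $\theta(t_2)\ge0$ for some $t_2>t_1$. Then $0\le\theta<\pi/m$ on $(-\infty,t_2]$. So $L$ is nondecreasing there and vanishes on $(-\infty,t_1]$. By (4.3) and monotonicity, $\theta=0$ on $(-\infty,t_2]$. Then $v\ge0$ near its simple zero $t_1$, which is impossible.
- Suppose $\theta<0$ on $(t_1,\infty)$. Then $L$ is nonincreasing there, hence zero. So $\theta=-\pi/m$ a.e. there, contradicting (O).

Thus $v$ has no zeros, and $\Phi_\sigma$ is global and monotone.

Now let $\operatorname{Im}\sigma>0$. Then $L>0$ near $-\infty$. Being integrable, $L$ is not nondecreasing, so $\theta$ takes negative values. Hence $\theta_n\le-\eta<0$ on a fixed right half-line for large $n$.

Suppose that $r_n(t_n)>\delta$ along a subsequence, with $t_n\to\infty$. A limit of $v_n(\cdot+t_n)$ is nonzero and has phase at most $-\eta$. Its function $L$ is nonincreasing and integrable on $\mathbb R$, hence zero. So its phase is $-\pi/m$ a.e., contradicting (O).

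Therefore $r_n\le\delta$ on a fixed right half-line for large $n$. Lemma 4.1(i) completes the proof. ∎

*Proof of Proposition 5.1.*

*Step 1: $\mathcal G=S$.* A connection has $\sigma\in\mathcal G$ if and only if
$$\sup|\theta|<\pi/m,\qquad\theta(-\infty)>0>\theta(+\infty),\qquad\theta\text{ has exactly one zero, and it is simple}.\tag{5.1}$$
To see this, note that $L(\pm\infty)=0$. Under (5.1), $L$ first increases and then decreases, so $L>0$. Conversely, let $\sigma\in\mathcal G$. Then $\int L'=0$ forces $\theta$ to change sign. Since $\theta$ is not constant, its zeros are simple, and $\theta(+\infty)\ne-\pi/m$ by Lemma 4.1(ii). This gives (5.1).

Condition (5.1) is stable under $C^1_b$-small perturbations. As $\epsilon\downarrow0$,
$$\epsilon^{-1}\operatorname{Im}\Phi_{\sigma_0+i\epsilon}\to\chi\quad\text{in }C^1_b .$$
So $\sigma_0+i\epsilon\in\mathcal G$ for small $\epsilon>0$.

The set of accumulation points of $\mathcal G$ in $S$ is therefore nonempty, and it is relatively closed. By Lemmas 5.3 and 4.2, each such point lies in $\mathcal G$ and has regular data. By the stability of (5.1), a whole neighbourhood of it lies in $\mathcal G$. Since $S$ is connected, $\mathcal G=S$.

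*Step 2: boundary values.* For fixed $t$, the function $\vartheta_t(\sigma)=\operatorname{Im}\Phi_\sigma(t)$ is bounded and harmonic in $S$. By Lemma 5.3, $\Phi_\sigma$ is global for all real $\sigma$. So $\vartheta_t$ has boundary value $0$ on $\mathbb R$.

For $\sigma=s+i\pi/m$ we have $\theta\equiv\pi/m$ and $r''=r+br^p$. The integral equation shows that $r\ge e^{s+t}$ and that $r$ increases with $s$. Also $r'>0$ and $r'^2\ge\frac{2b_0}{p+1}r^{p+1}$. So $r$ blows up at a finite time $t^*(s)$, which is nonincreasing in $s$. Together with Lemma 4.1(ii), these bounds give $t^*(s)=-s+O(1)$.

Hence, for all $t$ outside a countable set, there is $s_t\in\mathbb R$ such that $t^*(s)>t$ for $s<s_t$ and $t^*(s)<t$ for $s>s_t$. Fix such a $t$, and let $\sigma_n\in S$ tend to $s+i\pi/m$.

- If $s<s_t$, continuous dependence gives $\vartheta_t(\sigma_n)\to\pi/m$.
- If $s>s_t$, then $\vartheta_t(\sigma_n)\to-\pi/m$. Otherwise Lemma 5.2, with $\ell=t-t^*(s)$, would bound a subsequence of $r_n$ uniformly on $(-\infty,t^*(s))$. This contradicts the blow-up.

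*Step 3: identification.* Put $\zeta=e^{m\sigma}$, which ranges over the upper half-plane, and $B(t)=e^{-ms_t}$. A bounded harmonic function is determined by its boundary values off a finite set. So
$$m\vartheta_t=\arg\zeta-2\arg(1+\zeta B(t)).$$
This determines the holomorphic function $\sigma\mapsto\Phi_\sigma(t)$ up to a real constant. The constant is fixed by $\Phi_\sigma(t)-\sigma-t\to0$ as $\sigma\to-\infty$. We obtain
$$e^{m\Phi_\sigma(t)}=\frac{\zeta e^{mt}}{(1+\zeta B(t))^2}\tag{5.2}$$
for all real $\sigma$ and all $t$ outside a countable set.

Since $\Phi_{\sigma_0}$ is a connection, $B(t)\sim\gamma e^{mt}$ as $t\to+\infty$, for some $\gamma>0$. By (5.2), every real $\Phi_\sigma$ is then a connection, with $e^{m\tau}=1/(\gamma^2\zeta)$.

Fix $t$ and let $\sigma\to+\infty$. Then $\tau\to-\infty$, and Lemma 4.1(ii) gives $e^{m\Phi_\sigma(t)}\sim e^{-mt}/(\gamma^2\zeta)$. Comparison with (5.2) yields $B(t)=\gamma e^{mt}$. Thus, by continuity in $t$,
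$$\Phi_\sigma(t)=\sigma+t-\tfrac2m\log\big(1+\gamma e^{m(\sigma+t)}\big).$$
Substituting in (4.2) gives $b=2(m+2)\gamma$ a.e. ∎

## 6. Proof of Theorem B(b) and (c)

**Part (b).** Let $\mathcal H\subset\mathcal B$ be the weak-$*$ closure of the translates of $b$. It contains no constant. Suppose that some member of $\mathcal H$ has a real regular point.

Put $E(v)=\int(v'^2+v^2)$. Let $E_*$ be the infimum of $E$ over the positive solutions with regular data, for all coefficients in $\mathcal H$. Choose one with $E=E_0<E_*+\delta^2$, and call its coefficient $b$.

Let $I$ be the maximal open interval of real $\sigma$ with regular data that contains this solution, and write $v_\sigma=e^{\Phi_\sigma}$. On $I$ the function $\tau(\sigma)$ is continuous and strictly monotone. Equations (4.1) and (4.4) give
$$\int(v'\xi'+v\xi)=\int bv^p\xi=p\int bv^p\xi,$$
so this number is zero. Hence $E(v_\sigma)=E_0$ on $I$.

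Each $v_\sigma$ exceeds $\delta$ somewhere, since otherwise it would be convex. By Lemma 4.1(i), the first and last times at which $v_\sigma=\delta$ are
$$t_-=-\sigma+O(1),\qquad t_+=\tau+O(1).\tag{6.1}$$
In particular $\sigma+\tau\ge-C$.

*Claim.* There is no sequence $R_n$ such that, for every $s\in[-1,0]$, we have $R_n+s\in I$ for large $n$ and $R_n+\tau(R_n+s)\to\infty$. The same holds with the roles of $\sigma$ and $\tau$ exchanged.

Suppose there is such a sequence. We may assume $b(\cdot-R_n)\rightharpoonup\tilde b\in\mathcal H$. For each $s$, a subsequence of $v_{R_n+s}(\cdot-R_n)$ converges in $C^1_{\rm loc}$ to an $H^1$ solution $\tilde v_s$ for $\tilde b$. By Lemma 4.1(ii), $\tilde v_s$ is positive and has left datum $s$.

For these translates $t_+\to\infty$, and $\int_{t_+}^\infty(v'^2+v^2)\ge v(t_+)^2=\delta^2$. Hence $E(\tilde v_s)\le E_0-\delta^2<E_*$. There are uncountably many $\tilde v_s$, so one of them has nonisolated, and therefore regular, data. This contradicts the definition of $E_*$. The exchanged statement is proved in the same way.

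Next we show that $I=\mathbb R$. Suppose $I$ has a finite endpoint. There $\tau$ has a limit in $(-\infty,+\infty]$. If the limit is finite, the $v_\sigma$ converge to a positive solution whose data are the limiting ones. These data are nonisolated, hence regular, contradicting the maximality of $I$. If the limit is $+\infty$, the exchanged Claim fails with $R_n=n$.

So $I=\mathbb R$, and $\tau$ is decreasing because $\sigma+\tau\ge-C$. If $R_n+\tau(R_n)\to\infty$ for some sequence, the Claim would fail by monotonicity. Thus $\sigma+\tau$ is bounded.

Since $\Phi_\sigma''\le1-\Phi_\sigma'^2$ on all of $\mathbb R$, we have $|\Phi_\sigma'|\le1$. With (6.1) and Lemma 4.1(i), this gives, uniformly in $\sigma$ and $t$,
$$\Phi_\sigma(t)=-|t+\sigma|+O(1).$$
Also $\Phi_\sigma$ is strictly increasing for $t<-\sigma-C$ and strictly decreasing for $t>-\sigma+C$.

Consider $\chi_s=(\Phi_s-\Phi_0)/s$ for $s>0$, and $\chi_0=\partial_\sigma\Phi_\sigma|_{\sigma=0}$. This is a continuous path in $C^1_b$. Each $\chi_s$ has only simple zeros, by ODE uniqueness, and has nonzero limits of opposite signs at $\pm\infty$. So the number of zeros does not depend on $s$.

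For large $s$, all zeros lie within $O(1)$ of $-s/2$, where $\chi_s$ is strictly decreasing. So there is exactly one. By Proposition 5.1, $b$ is constant, a contradiction. Lemma 4.2 now gives (b).

**Part (c).** Here $b$ is periodic and (4.1) is polynomial in $v$. Every nonzero $H^1$ solution has tails $\pm e^{\Phi_\sigma}$ and $\pm e^{\Phi^+_\tau}$, with $\sigma,\tau$ real. The matching argument of Lemma 4.2 applies to $(v,v')$ in place of $(\Phi,\Phi')$, because the flow is analytic through zeros of $v$.

So a nonisolated nonzero solution lies in a maximal analytic family $(v_\sigma)_{\sigma\in I}$ of nonisolated solutions, on which $E$ is constant. As in (b), with $|v|$ in place of $v$ in (6.1), $\tau$ cannot stay bounded at a finite endpoint of $I$. Thus $I$ or $\tau(I)$ contains a half-line.

Translation by a period shifts each datum by that period, and either datum determines a solution up to sign. Hence every nonzero solution is, up to sign and translation by periods, a member of the family. In particular the positive ground state is not isolated; it exists by the standard concentration-compactness argument for periodic coefficients. This contradicts (b).

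Finally, $0$ is isolated because every nonzero solution has $\max|v|>\delta$. ∎

## 7. Proof of Theorem C

Here $c^*=\infty$. We use the standard Nehari characterization (see [SW]):
$$c_0=\min_{w\ne0}\max_{\lambda>0}J(\lambda w),$$
and $c_0=J(v)$ for some $v\in K_+$. It implies that sign-changing solutions have $J\ge2c_0$.

**Part (a).** By Proposition 3.1, any sequence in $K_+$ with $J\le c<2c_0$ has a subsequence that converges in $H^1$ after integer translations. By Theorem B(b) the limit is isolated. This proves (a).

**Part (b).**

*Step 1: the isolated zero $v$ of $\Gamma$ in $Y$ has Leray–Schauder index $\pm1$.* Use the notation of Lemma 2.1. If $\mathcal N=\{0\}$, this is clear. Otherwise $\mathcal N=\mathbb R\eta$ with $\langle\eta,\eta\rangle=1$, since $N=1$.

Put $W_s=W(s\eta)=v+s\eta+O(s^2)$. Then $\Gamma(W_s)=\gamma(s)\eta$ with $\gamma$ analytic. Since $v$ is isolated, $\gamma(s)=\alpha s^n+\cdots$ with $\alpha\ne0$ and $n\ge2$. We have
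$$\tfrac d{ds}J(W_s)=\gamma(s)(1+O(s)),\qquad J'(W_s)W_s=O(|s|^n).$$
The function $\lambda\mapsto J(\lambda v)$ has a nondegenerate maximum at $1$. Therefore
$$c_0\le\max_\lambda J(\lambda W_s)\le J(W_s)+Cs^{2n}=c_0+\frac{\alpha s^{n+1}}{n+1}+O(|s|^{n+2}).$$
This holds for both signs of $s$, so $n$ is odd.

The map $\Gamma\circ\Theta^{-1}(z)=z-P(\Theta^{-1}(z)-v)$ differs from the identity by a map into $\mathcal N$. On $\mathcal N$ it is $s\eta\mapsto\gamma(s)\eta$. The reduction and composition properties of the degree give index $\pm1$.

*Step 2: gluing.* Choose $\rho>0$ so small that $v\ge2\rho\varphi$ and $v$ is the only solution $u$ with $|u-v|\le\rho\varphi$. This is possible by isolation and (Y1).

Fix $k\ge2$. For $y\in\mathbb Z^k$ let $\Omega_1,\dots,\Omega_k$ be the partition from Section 3, and define $\mathcal K_y:Y^k\to Y^k$ by
$$\mathcal K_y(w)_i=\Big(T^{-1}\Big[\mathbf 1_{\Omega_i}f\Big(\sum_jw_j(\cdot-y_j)\Big)\Big]\Big)(\cdot+y_i).$$
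By (Y1) and the Arzelà–Ascoli theorem, $\mathcal K_y$ is completely continuous. By (Y1) again, $\mathcal K_y(w)_i\to T^{-1}f(w_i)$ uniformly on bounded sets as $\min_{i\ne j}|y_i-y_j|\to\infty$.

By Step 1 and the product formula for the degree, there is $D$ such that $\mathcal K_y$ has a fixed point with all $\|w_i-v\|_Y<\rho$ whenever the $y_i$ are $D$-separated. Then $\sum_jw_j(\cdot-y_j)\in K_+$.

*Step 3: derived sets.* We prove the following by downward induction on $l=k,\dots,1$. For all $D$-separated integers $y_1,\dots,y_l$ there is $u\in K_+$ with
$$\Big|u-\sum_{j\le l}v(\cdot-y_j)\Big|\le\rho\sum_{j\le l}\varphi(\cdot-y_j),\qquad J(u)+(k-l)c_0\in\Sigma^{(k-l)}.$$

Step 2 is the case $l=k$. Given the statement for some $l\ge2$, fix $y_1,\dots,y_{l-1}$ and let $y_l\to\infty$. The resulting solutions $u_n$ are bounded in $H^1$, and along a subsequence they have exactly two profiles. One is $\tilde u=\lim u_n$, which satisfies the pointwise estimate for $l-1$. The other is $\lim u_n(\cdot+y_l)$, which equals $v$ by the choice of $\rho$.

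By Proposition 3.1, $J(u_n)$ tends to $J(\tilde u)+c_0$ strictly from below. Hence $J(\tilde u)+(k-l+1)c_0\in\Sigma^{(k-l+1)}$, which completes the induction.

For $l=1$ we have $u=v(\cdot-y_1)$, so $kc_0\in\Sigma^{(k-1)}$. With Theorem A(b), this gives $\min\Sigma^{(k)}=(k+1)c_0$ for all $k$.

By Theorem A(a), accumulation occurs only from the left. Induction on $k\ge1$ then shows that every left neighbourhood of a point of $\Sigma^{(k)}$ meets $\Sigma$ in a set of order type at least $\omega^k$. So the order type of $\Sigma$ is at least $\omega^\omega$, and Theorem A(b) gives equality. ∎
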